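\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sr}{{\mathsf r}}
\newcommand{\st}{{\mathsf t}}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\Pop}{Pop}
\DeclareMathOperator{\test}{test}
\DeclareMathOperator{\wait}{wait}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Robust mixing is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous numerics can establish only those dynamical properties which
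persist under perturbation. We prove that persistence is not sufficient.
From any Turing machine we compute a smooth diffeomorphism of the
$7$-torus which is $C^2$-robustly topologically mixing if the machine
runs forever, and is not transitive if it halts. Hence robust
transitivity and robust mixing are undecidable, and no algorithmic
criterion detects all robustly transitive diffeomorphisms. Mixing at all
resolutions is undecidable even when the answer is known to be stable
under perturbation. As an application we obtain a robustly mixing
diffeomorphism whose transitivity cannot be proved in ZFC, provided that
ZFC is consistent.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

A rigorous computation sees a dynamical system with finite precision.
Whatever it proves is therefore also true for all nearby systems; see
Mrozek \cite{Mro96}. This observation led Luzzatto and Pilarczyk
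\cite{LuzPil11} to develop a theory of finite resolution dynamics, in
which transitivity and mixing are decidable at each given scale, and to
prove that the H\'enon attractor is mixing at all resolutions coarser
than $10^{-5}$. They point out that the passage from finite resolution to
the topological properties of the map can only be expected for robust
properties.

This leaves a basic question. If a system \emph{is} robustly mixing, can
a finite computation always prove it? There are good reasons to expect
so. On surfaces, $C^1$-robustly transitive diffeomorphisms are Anosov
\cite{Man82}, and this can be checked with cone fields. In higher
dimension, robust transitivity is commonly obtained from the blenders of
Bonatti and D\'iaz \cite{BonDia96}. Blenders can now be verified by
computer \cite{CKOZ22,HMT26}, and Cantarino, Hammerlindl and Tucker
\cite{CHT26} have given computer-assisted proofs of robust transitivity.
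In the theory of verification, robustness is known to imply decidability
for reachability and escape problems \cite{AsaBou01,Neu25}.

Several undecidability results are also known, but they do not answer the
question. Moore \cite{Moo91} embedded Turing machines in smooth dynamics.
Arbieto and Matheus \cite{ArbMat04} proved that chaos is undecidable in
the quadratic and H\'enon families, and Foreman \cite{For20} constructed
computable diffeomorphisms for which isomorphism with the inverse is
independent of ZFC. None of these results concerns a property which holds
on a whole neighbourhood of the system. Gra\c{c}a and Zhong
\cite{GraZho24} found basins of attraction whose non-computability
survives perturbation, using an unbounded phase space to store the tape.
On a compact space this storage is not available: the distant parts of a
tape are encoded at tiny scales, where a perturbation can overwrite them.

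We show that the answer is negative. A diffeomorphism of a torus is
\emph{computable} if an algorithm approximates it in the $C^j$ norm to
within $2^{-j}$, for any given $j$. It is \emph{robustly mixing}
(\emph{robustly transitive}) if every diffeomorphism in some $C^2$
neighbourhood of it is topologically mixing (transitive). Turing machines
are always started on the empty tape.

\begin{theorem}
\label{thm:main}
There is an algorithm which associates to each Turing machine $M$ a
computable $C^\infty$ diffeomorphism $f_M$ of $\bT^7$ such that
\begin{enumerate}
\item[(a)] if $M$ does not halt, then $f_M$ is robustly mixing;
\item[(b)] if $M$ halts, then $f_M$ is not topologically transitive.
\end{enumerate}
\end{theorem}

The direction of this reduction is the essential point. A reduction in
which halting makes the map robustly mixing only exploits the boundary of
the set of mixing maps. Here the maps which cannot be recognized lie in
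the interior of this set.

The second alternative can be made robust as well. A \emph{trapping
region} of $f$ is a nonempty compact proper subset $T$ of the phase space
with $f(T)\subset\interior T$. It persists under $C^0$ perturbations, and
it rules out transitivity at some finite resolution in the sense of
\cite{LuzPil11}. A topologically mixing map, on the other hand, is mixing
at all resolutions (see Appendix~\ref{app:res}).

\begin{theorem}
\label{thm:promise}
There is an algorithm which associates to each Turing machine $M$ a
computable $C^\infty$ diffeomorphism $\tilde f_M$ of $\bT^7$ which is
robustly mixing if $M$ does not halt, and has a trapping region if $M$
halts. Thus transitivity, mixing, and mixing at all resolutions are
undecidable even among the diffeomorphisms for which the answer is
constant on a $C^2$ neighbourhood.
\end{theorem}

\begin{theorem}
\label{thm:proof}
\begin{enumerate}
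\item[(a)] Suppose that an algorithm takes computable diffeomorphisms of
$\bT^7$ as input and stops only on transitive ones. Then it fails to stop
on some robustly mixing diffeomorphism.
\item[(b)] There is an explicitly given computable diffeomorphism of
$\bT^7$ such that, if ZFC is consistent, it is robustly mixing and ZFC
does not prove that it is transitive.
\end{enumerate}
\end{theorem}

By (a), no recursively enumerable list of finitely checkable conditions,
such as cone conditions, covering relations and blenders, characterizes
robust transitivity.

The idea of the proof is to detect errors instead of preventing them. The
map $f_M$ simulates $M$ inside a compact region $Z$, and orbits which
leave $Z$ can be steered to a blender. If $M$ halts, a part of $Z$ is
invariant. If $M$ does not halt, a perturbation might create an invariant
region by corrupting the memory so that $M$ appears to halt. To exclude
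this, we let the machine rehearse each instruction on shorter memory
contents, and we let it test its memory at any time. A failed test sends
an orbit out of $Z$. If no test fails, then a distortion estimate shows
that three correct rehearsals force the next real step to be correct. The
perturbed map then simulates $M$ forever, and the resulting expansion
drives a part of every open set out of $Z$.

Some ingredients are borrowed. The encoding of words by affine maps
follows Moore \cite{Moo91}. The choice of finiteness of the reachable set
as the property to be simulated is suggested by Mayr's work on unreliable
machines \cite{May03}. The use of a contracting iterated function system
as a blender in a skew product is standard \cite{NasPuj12,BarRai17}. The
new ingredient is the self-test.

Sections~\ref{sec:abstract} and~\ref{sec:constr} define the machine and
the diffeomorphism. Section~\ref{sec:halt} treats the case in which $M$
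halts. For the other case, Section~\ref{sec:transmix} reduces mixing to a
statement about orbits which stay near $Z$, and Section~\ref{sec:test}
proves that statement. Section~\ref{sec:final} completes the proofs of
the theorems and discusses their scope.

\section{Abstract theory}
\label{sec:abstract}

\subsection{Queue machines}

A \emph{queue machine} is a finite directed graph with an initial state
$q_0$. Each edge is labelled ``push $a$'' or ``pop $a$'', where $a$ is a
letter of a finite alphabet. A push changes a word $w$ to $wa$. A pop
applies only to words $aw$, and changes them to $w$. A \emph{run} is a
path from $q_0$ which can be executed starting from the empty word
$\emptyset$. We write $|w|$ for the length of $w$.

\begin{lemma}
\label{lem:queue}
From $M$ one can compute a queue machine $\cW$, with at least three
letters, one of which is denoted $\bot$, with the following properties.
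\begin{enumerate}
\item[(Q1)] In a run, any two pops are separated by at least two pushes.
Hence a run ending with a word of length $n$ has at most $3n+2$ edges.
\item[(Q2)] If $M$ halts, there are only finitely many runs.
\item[(Q3)] If $M$ does not halt, there is an infinite run. Moreover, for
every state $q$ and every word $v$ with $|v|\geq3$, some run ends at $q$
with the word $v\bot$ and uses only words of length at most $|v|+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the usual deterministic queue machine for $M$, which rotates
the tape through the queue once for each step of $M$; see
\cite{SheStu63}. After writing an initial word, it repeatedly pops a
letter and pushes a finite word. It never finds the queue empty, and it
stops if and only if $M$ halts. Add a blank letter $\circ$. Push two
blanks after every pop, and let a popped blank lead back, after these two
pushes, to the same state. Call the states so obtained \emph{original}.

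Now add letters $\#,\bot$ and states $b,b_0,b_1,b_2,b_3,d_1,d_2$, with
the following edges.
\begin{itemize}
\item From each original state, push $\circ$ to reach $b_0$. From $b_0$,
push $\#$ to reach $b$.
\item From $b$, pop any letter other than $\#,\bot$ to reach either $b_2$
or $b_3$. Each step of $b_3\to b_2\to b_1\to b$ may push any letter.
\item From $b$, pop $\#$ to reach $d_1$. From $d_1$, push any letter to
reach $d_2$. From $d_2$, push $\bot$ to reach any state other than
$d_1,d_2$.
\end{itemize}
No edge pops $\bot$, no cycle consists of pushes only, and any two pops
are separated by two pushes. A run with $j$ pops ending with a word of
length $n$ therefore has $j\leq n+1$, and it has $n+2j$ edges. This
proves (Q1).

Suppose that $M$ halts. A run can leave the finite deterministic run in
finitely many ways. After boundedly many further edges it pushes $\bot$.
From then on it can only pop the letters which precede $\bot$. This gives
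(Q2).

Suppose that $M$ does not halt. By (Q1), the lengths of the words in the
deterministic run tend to infinity. Let $u$ be any word with $|u|\geq2$.
Follow the deterministic run until its word first has length
$\lfloor|u|/2\rfloor-1$, and go to $b$. There are now
$\lfloor|u|/2\rfloor$ letters in front of $\#$. Replacing each of them by
two or three letters, we reach $d_1$ with the word $u$, and no word on
the way is longer than $|u|+1$. To obtain (Q3), take $u=v\bot$ if
$q=d_1$, take $u=v$ if $q=d_2$, and otherwise let $u$ be $v$ without its
last letter.
\end{proof}

\subsection{Gates and guards}
\label{sec:gates}

Identify the letters with $5,10,\ldots,5m$ and put $B=5m+5\geq20$. We use
the maximum norm in all coordinates. Encode a word by the point
\[
P(w)=\Big(\sum_{i=1}^{|w|}w_iB^{-i},\ B^{-|w|}\Big)\in[0,1]^2,
\qquad o:=P(\emptyset)=(0,1).
\]
The affine maps
\[
\Push_a(x,u)=(x+au/B,\ u/B),\qquad \Pop_a(x,u)=(Bx-a,\ Bu)
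\]
satisfy $\Push_aP(w)=P(wa)$ and $\Pop_aP(aw)=P(w)$. Let $Q=[-2,2]^2$ and
$Q_a=\Pop_a^{-1}(Q)$. The squares $Q_a\subset Q$ are at least $1/B$
apart, and $Q_a$ contains the ball of radius $1/B$ around each $P(aw)$.

Throughout, $C$ denotes various constants which can be computed from $B$
alone. Fix a rational $\tau>0$ so small that $C\tau<1/B$ for each of the
finitely many such constants below, and put
\[
\kappa=\min\{\tau/4,(2B)^{-6}\},\qquad \eta=\kappa/20 .
\]

We enlarge $\cW$ to a graph $\cG$ with two more states, $\st$ (test) and
$\sr$ (reset). The states and edges of $\cW$ are called \emph{machine}
states and edges. The \emph{data} is a point
$\zeta=(z,c)\in\bR^2\times\bR$, in which $c$ is a clock. Each edge $e$
has a box $D_e$, its \emph{guard}, and an affine map $\gamma_e$, its
\emph{gate}. They are listed in the table, where $J=[-2,2]$ and
$\bar c=1+\kappa(c-1)$. There is one wait and one enter edge for each
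machine state $q$, and one read edge for each letter.
\[
\begin{array}{llll}
\text{edge} & \text{states} & \text{guard} & \text{image of }(z,c)\\ \hline
\text{push }a & q\to q' & Q\times J & (\Push_az,\ \bar c)\\
\text{pop }a & q\to q' & Q_a\times J & (\Pop_az,\ \bar c)\\
\text{wait} & q\to q & Q\times J & (z,\ \bar c)\\
\text{enter} & q\to\st & Q\times J & (z,\ \bar c)\\
\text{read }a & \st\to\st & Q_a\times J & (\Pop_az,\ \kappa c)\\
\text{accept} & \st\to\sr & \{|z-o|\leq\tau\}\times J & (z,\ c)\\
\text{rewind} & \sr\to\sr & Q\times[-2\kappa,2\kappa] & (o+\kappa(z-o),\ c/\kappa)\\
\text{restart} & \sr\to q_0 & Q\times[\frac12,\frac32] & (o+\kappa(z-o),\ \bar c)
\end{array}
\]
Let $Z_q$ be the union of the guards of the edges leaving a state $q$. At
a machine state it is $Q\times J$. At $\st$ and at $\sr$ the guards are
more than $5\eta$ apart. Write $D_e^r$ for the closed $r$-neighbourhood
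of $D_e$. All the sets $D_e^{4\eta}$ and $\gamma_e(D_e^{4\eta})$ lie in
the interior of $X=[-5,5]^3$.

A pair $(q,\zeta)$ is \emph{reachable} if it is obtained from
$(q_0,(o,1))$ along a path on which the data always lies in the guard of
the next edge. Its data has the form $(P(w),1)$ at a machine state,
$(P(w),\kappa^j)$ at $\st$, and $(o,\kappa^j)$ at $\sr$, where $j\geq0$.
This data lies in $Z_q$. For each guard at $q$, it either lies in its
interior or is more than $5\eta$ away from it.

\section{Construction of the diffeomorphism}
\label{sec:constr}

\subsection{The fibre}

Thicken $\cG$ to a compact oriented surface $\Sigma$ with smooth
boundary. It consists of disjoint closed discs $Y_q$, the \emph{rooms},
and disjoint closed \emph{bands} $Y_e$. Each band is attached to its
source room along an \emph{entrance} arc and to its target room along an
\emph{exit} arc. In the interior of each room choose a positively
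oriented coordinate disc $\{|y|\leq2\}$.

Over a slightly larger open surface $\hat\Sigma$ form a flat bundle with
fibre $\bR^3$, as follows. It is trivial over a neighbourhood of each
room and of each band. A band uses the data coordinates of its source
room, and is glued by $\gamma_e$ at its exit. The gates preserve
orientation, so the total space is diffeomorphic to
$\hat\Sigma\times\bR^3$. Since $\hat\Sigma\times\bR$ embeds in $\bR^3$,
we can regard the total space as an open subset of a small ball in
$N=\bT^5$. Put
\[
Z=\bigcup_qY_q\times Z_q\ \cup\ \bigcup_eY_e\times D_e,
\qquad V_q=\{|y|<1\}\times\interior X\subset Y_q\times\bR^3 .
\]
The set $N\setminus Z$ is connected. Indeed, over a point of $\Sigma$ not
on an entrance or exit, $Z$ is a finite union of disjoint boxes, so any
point of the complement can be joined to points with large data.

\begin{definition}
A smooth vector field on $N$ is \emph{admissible} if it is of one of the
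following types.
\begin{enumerate}
\item[(i)] It vanishes near $Z$.
\item[(ii)] It is the horizontal lift of a field supported near a room
$Y_q$, whose forward flow preserves $\Sigma$ and $Y_q$, multiplied by a
nonnegative cutoff function of the data which equals $1$ on $X$.
\item[(iii)] It is the horizontal lift of a field supported near a band
$Y_e$, whose forward flow preserves $\Sigma$ and never crosses the exit
backwards, multiplied by a nonnegative function of the data which equals
$1$ on $D_e^{3\eta}$ and is supported in $D_e^{4\eta}$.
\end{enumerate}
A diffeomorphism is \emph{admissible} if it is the end of an isotopy from
the identity generated by time-dependent admissible fields.
\end{definition}

For each edge $e$ there is an admissible $\varphi_e$ with
\begin{equation}
\label{eq:edge}
\varphi_e(y,\zeta)=(\kappa y,\gamma_e\zeta)
\qquad\text{on }\{|y|\leq2\}\times D_e^{3\eta},
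\end{equation}
in the coordinates of the source and target rooms. To obtain it, move the
coordinate disc close to the entrance by an isotopy inside the source
room, carry it through the band, and put it in place by an isotopy inside
the target room.

Choose a coordinate cube $[-6,6]^5$ in $N$ away from the bundle, and call
$H=(-1,1)^5$ the \emph{hub}. For each
$b\in\{0\}\cup\{\pm\frac12\}^5$ choose an admissible map which equals
$p\mapsto\frac34p+b$ on the cube. These are the \emph{hub maps}. The one
with $b=0$ is denoted $\varphi_*$.

\begin{lemma}
\label{lem:steer}
There are $\rho>0$ and a finite family $(\varphi_j)_{j\in\cJ}$ of
admissible maps, containing the $\varphi_e$ and the hub maps, such that
for each $p\in N$ the closed $\rho$-ball around $p$ is mapped
\begin{enumerate}
\item[(a)] into $H$ or into one of the $V_q$, by some $\varphi_j$;
\item[(b)] into $H$ by some $\varphi_j$, if $p\in\overline{V_q}$ and its
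data is at distance at least $\eta$ from $Z_q$;
\item[(c)] into $H$ by some $\varphi_j^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness it suffices to find an admissible map for each single
point $p$. If $p\notin Z$, fields of type (i) move $p$ into $H$ in either
direction of time. This covers (b). If $p\in Z$, a field of type (iii)
moves it into a room if necessary, and a field of type (ii) then moves it
into $V_q$. This proves (a).

For (c), let $p\in Z$. Its projection to $\Sigma$ is the end of an arc
which starts outside $\Sigma$, enters transversally, and then runs inside
one room, inside one band, or along one entrance or exit. A field which
pushes along this arc gives an admissible field. Hence $p$ is the image
of a point outside $Z$ under an admissible map.
\end{proof}

We decrease $\rho$ so that $\rho$-close points near $\overline{V_q}$, or
in the cube, have coordinates which differ by less than $\eta$.

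\subsection{The skew product}

Choose disjoint closed discs $\Theta_j\subset\bT^2$, $j\in\cJ$. Using
bump functions and the admissible isotopies, define a smooth family
$(f_\theta)_{\theta\in\bT^2}$ of admissible maps with
$f_\theta=\varphi_j$ for $\theta\in\Theta_j$. Let $K\geq1$ bound the first
derivatives of $(\theta,p)\mapsto f_\theta^{\pm1}(p)$.

Choose points $m_j\in\interior\Theta_j$ homoclinic to $0$ for the
automorphism
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $A$ be a
high power of this automorphism, and let $k$ be its larger eigenvalue.
There is a constant $C_0$, independent of the power, such that
$|A^im_j|\leq C_0k^{-|i|}$ for all $i\neq0$. Define
\[
f_M(\theta,p)=(A\theta,f_\theta(p)),\qquad(\theta,p)\in\bT^2\times N .
\]
We require $k>10K^2$, together with finitely many further lower bounds
which appear below. They are explicit in terms of the data already
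chosen.

The construction is effective. The surface, its embedding and the
isotopies can be built from $\cG$ with affine maps, a fixed computable
bump function and flows. In Lemma~\ref{lem:steer} it is enough to push
along countably many explicit arcs, because the target sets are open. A
suitable finite family and $\rho$ are therefore found by a search with
interval arithmetic. Then $K$, $C_0$ and $A$ can be computed.

\subsection{Perturbations}

We use the following consequence of the theory of normal hyperbolicity.

\begin{proposition}
\label{prop:HPS}
For every $\delta>0$, each diffeomorphism $g$ sufficiently $C^2$-close to
$f_M$ is conjugate, by a homeomorphism close to the identity, to a skew
product $G(\theta,p)=(A\theta,g_\theta(p))$ such that
\[
d_{C^2}(g_\theta^{\pm1},f_\theta^{\pm1})\leq\delta,\qquad
d_{C^0}(g_\theta^{\pm1},g_{\theta'}^{\pm1})\leq2K|\theta-\theta'|^{1/2}.
\]
\end{proposition}

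\begin{proof}
The fibration by the sets $\{\theta\}\times N$ is smooth and $2$-normally
hyperbolic. By \cite[Theorems 6.1, 6.8, 7.1 and 7.2]{HPS77} it persists
as a $g$-invariant lamination whose leaves are $C^2$ graphs over $N$,
$C^2$-close to the fibres and permuted according to $A$. Projecting the
leaves to $N$ gives the conjugacy and the first estimate.

Since $A$ is a linear Anosov map of $\bT^2$, the theorem of Ilyashenko
and Negut \cite[Theorem 1]{IlyNeg12}, which refines \cite{Gor06}, shows
that $\theta\mapsto g_\theta^{\pm1}$ is H\"older in the $C^0$ distance,
with exponent as close to $1$ as we wish on a small enough neighbourhood
of $f_M$. So for $t=|\theta-\theta'|$ the second distance is at most
$\min\{C_1t^{3/4},Kt+2\delta\}$, with $C_1$ fixed. This is at most
$2Kt^{1/2}$ once $\delta$ is small.
\end{proof}

The neighbourhood of $f_M$ is chosen after everything else. From now on
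$\delta$ stands for a bound which can be made as small as needed by
shrinking it.

\section{Invariant regions}
\label{sec:halt}

\begin{proposition}
\label{prop:halt}
If $M$ halts, then $f_M$ is not transitive. Moreover, from the halting
computation one can compute diffeomorphisms with a trapping region which
are arbitrarily $C^\infty$-close to $f_M$.
\end{proposition}

\begin{proof}
By (Q2), the reachable pairs $\pi=(q,\zeta_\pi)$ form a finite directed
graph. Each gate is the product of a map of $z$ and a map of $c$. We
claim that, for each of these two factors, the product of the Lipschitz
constants along any cycle of this graph is at most $1$.

It suffices to consider simple cycles. The claim is clear for a wait. Any
other simple cycle contains one restart, and $n$ reads and $n$ rewinds
for some $n$. By (Q1) it contains at most $3n+2$ machine edges. The
product is at most $B^{4n+2}\kappa^{n+1}\leq1$ for $z$, and at most
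$\kappa^n\kappa^{-n}=1$ for $c$.

Let $X_\pi$ be the box centred at $\zeta_\pi$ whose radius in each factor
is $\varepsilon$ times the largest product of Lipschitz constants along a
path from the initial pair to $\pi$. Then
$\gamma_e(X_\pi)\subset X_{\pi'}$ whenever $e$ leads from $\pi$ to
$\pi'$. Take $\varepsilon$ so small that the boxes at a given state are
disjoint, have radii less than $\eta$, and lie in the guards which
contain their centres. Let $R$ be the union of the sets $Y_q\times X_\pi$
and of the sets $Y_e\times X_\pi$ for which $e$ leaves $q$ and
$\zeta_\pi\in D_e$. Then $R\subset Z$.

The forward flow of every admissible field preserves $R$. This is clear
for type (i). The other fields keep the data constant in the flat charts
and keep points over $\Sigma$. A field of type (ii) does not let points
leave its room. A field of type (iii) does not let points cross the exit
backwards, and near the entrance it vanishes on the boxes $X_\pi$ with
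$\zeta_\pi\notin D_e$. Thus $\bT^2\times R$ is a closed, forward
invariant, proper subset with nonempty interior, and $f_M$ is not
transitive.

Next choose a field on $\hat\Sigma$ which points strictly into $\Sigma$
along $\partial\Sigma$, and strictly into the adjacent room along every
entrance and exit. Near $R$, add to its horizontal lift the field
$-(\zeta-\zeta_\pi)$ in the data direction. This is well defined, since
the gates are affine and take centres to centres. Extend the sum to $N$,
and let $\psi_t$ be its flow. Then $\psi_t(R)\subset\interior R$ for
$t>0$. Hence $\bT^2\times R$ is a trapping region for
$(\id\times\psi_t)\circ f_M$.
\end{proof}

\section{Transitivity and mixing}
\label{sec:transmix}

In this section and the next we assume that $M$ does not halt, and we let
$G$ be as in Proposition~\ref{prop:HPS}. The point
$\theta_*=\sum_{i\in\mathbb Z}A^im_*$ is fixed by $A$, and it lies in
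$\Theta_*$ if $k$ is large. The map $g_{\theta_*}$ contracts $[-5,5]^5$
into itself, so $G$ has a fixed point $O$ over $\theta_*$. It corresponds
to a hyperbolic fixed point of $g$. We shall prove the following.

\begin{proposition}
\label{prop:dense}
The sets $W^u(O)$ and $W^s(O)$ are dense.
\end{proposition}

By the inclination lemma, this implies that $g$ is topologically mixing.

\subsection{Controlled orbits}

Let $U=U_1\times U_2$ be a nonempty open set. Choose $\vartheta\in U_1$
homoclinic to $0$, and a large integer $n_0$. For a sequence
$\omega=(\omega_i)_{i\geq0}$ in $\cJ$ put
\[
\theta_t(\omega)=A^{n_0+t}\vartheta+\sum_{i\geq0}A^{t-i}m_{\omega_i},
\qquad t\geq-n_0 .
\]
This is an orbit of $A$. We take $n_0$ so large that
$\theta_{-n_0}(\omega)\in U_1$ for all $\omega$, and
$|A^{n_0+t}\vartheta|\leq k^{-t-1}$ for $t\geq0$. If $k$ is large, then
$\theta_t(\omega)\in\Theta_{\omega_t}$ for all $t\geq0$.

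For $p\in U_2$ let $p_t(\omega)$ be the fibre coordinate of
$G^{n_0+t}(\theta_{-n_0}(\omega),p)$. For $t\geq0$, the map which takes
$p_t$ to $p_{t+1}$ is $\delta$-close to $\varphi_{\omega_t}$. Later
symbols have little influence on $p_t$: if $\omega_i=\omega'_i$ for all
$i<t+L$, where $L\geq0$, then
\begin{equation}
\label{eq:future}
d\big(p_t(\omega),p_t(\omega')\big)
\leq\sum_{i\geq1}(2K)^i\big(4C_0k^{-L-i}\big)^{1/2}
\leq\tfrac12\rho\kappa^L .
\end{equation}
The first inequality follows from Proposition~\ref{prop:HPS}, and the
second is a lower bound on $k$.

The same construction works for $G^{-1}$. It gives backward orbits from
$U$ with coordinates $(\theta_{-t},p_{-t})$, controlled by symbols
$\omega_{-1},\omega_{-2},\ldots$, and the analogue of \eqref{eq:future}
holds.

\subsection{The unstable manifold}

Fix $p\in U_2$. By Lemma~\ref{lem:steer}(c) we can choose $\omega_{-1}$
so that $p_{-1}\in H$ for every choice of the other symbols. Suppose that
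$p_{-t}\in H$ for every continuation of
$\omega_{-1},\ldots,\omega_{-t}$. These points differ by less than
$\eta$, so they all lie within $0.6$ of a single
$b\in\{\pm\frac12\}^5$. Choosing the corresponding hub map next, we get
$p_{-t-1}\in H$ for every continuation.

Stop at a large $t$, and let all the remaining symbols be $*$. The fibre
maps at times $-2,-3,\ldots$ send $[-5,5]^5$ into itself and contract it
by a factor $0.8$. Since $\theta_{-i}\to\theta_*$, the nested images of
the cube determine a point $p'\in[-5,5]^5$ with
$(\theta_{-t},p')\in W^u(O)$. At time $-1$, the orbits of $p'$ and
$p_{-t}$ are within $10\cdot0.8^{t-1}$ of each other. A number of steps
independent of $t$ then brings the second orbit to
$U_1\times\{p\}$. So for large $t$ the first orbit meets $U$. This proves
that $W^u(O)$ is dense.

\subsection{The stable manifold}

Suppose, for a contradiction, that $U\cap W^s(O)=\emptyset$. If some
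$p_t(\omega)$ with $t\geq0$ were in $H$ for all continuations of
$\omega_0,\ldots,\omega_{t-1}$, the continuation $*,*,\ldots$ would give
a point of $U\cap W^s(O)$. Hence Lemma~\ref{lem:steer}(b) and
\eqref{eq:future} imply, for all $p\in U_2$, all $\omega$ and all
$t\geq0$:
\begin{equation}
\label{eq:safe}
\text{if $p_t(\omega)\in\overline{V_q}$, then its data is within $\eta$
of $Z_q$.}
\end{equation}
We say that an orbit \emph{follows} the edge $e=\omega_t$ if
$p_t(\omega)\in\{|y|\leq1\}\times D_e^\eta$ in the source room of $e$. By
\eqref{eq:edge}, $p_{t+1}(\omega)$ then lies in $V_{q'}$, where $q'$ is
the target of $e$.

\begin{lemma}
\label{lem:start}
After shrinking $U_2$, there are symbols
$\omega_0,\ldots,\omega_{t_0-1}$ such that, for all $p\in U_2$ and all
continuations, $p_{t_0}\in V_{q_0}$ and its data is within $\tau$ of
$(o,1)$.
\end{lemma}

\begin{proof}
Take $U_2$ small and connected. By Lemma~\ref{lem:steer}(a) we can choose
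$\omega_0$ so that all the points $p_1$ lie in one $V_q$. If $q$ is a
machine state, choose the enter edge next. It is followed, by
\eqref{eq:safe}.

At $\st$ and $\sr$ the guards are more than $5\eta$ apart. By
\eqref{eq:safe}, \eqref{eq:future} and connectedness, the data of all the
points $p_t$ is within $\eta$ of one and the same guard. Choose that edge
next, and repeat.

This process cannot choose reads forever. Otherwise, for one fixed
$\omega$, an open set would remain in a sequence of bounded convex sets
on which the fibre maps are $\delta$-close in $C^1$ to
\eqref{eq:edge}. Take two of its points which differ only in $z$. The
inequality $|\Delta(y,c)|\leq|\Delta z|$ for their difference is
preserved, and $|\Delta z|$ at least doubles at every step, which is
impossible. The same argument, with the roles of $z$ and $c$ exchanged,
excludes infinitely many rewinds. So the process reaches the restart
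edge, and its gate gives the assertion.
\end{proof}

From now on the symbols before $t_0$ are fixed. When we say that $\omega$
begins with a path, we mean that this path starts at time $t_0$.

\section{The self-test}
\label{sec:test}

We now show that \eqref{eq:safe} forces the perturbed map to simulate
$\cW$ correctly, and then that this is impossible.

\subsection{Planar maps}

We shall only use machine edges, waits, enter edges and reads. Write
$\nu=(y,c)$. For each of these edges, \eqref{eq:edge} is the product of
an affine map of $z$ and a map $\nu\mapsto\kappa\nu+\mathrm{const}$. For
$\theta\in\Theta_e$, use a fixed cutoff function to extend $g_\theta$
from $\{|y|\leq1\}\times D_e^{2\eta}$ to a map $\hat g_\theta$ of
$\bR^2\times\bR^3$ which is $\delta$-close in $C^2$ to this affine map.

Let $\omega$ begin with a path of such edges. Start at time $t_0$ with a
plane $\nu=\nu_0$, where $|\nu_0|\leq2$, and apply the maps
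$\hat g_{\theta_t(\omega)}$. The affine maps of $z$ and their inverses
have Lipschitz constants at most $B$, and $\kappa B^2$ is small. By
induction, the images of the plane are therefore graphs $\nu=b_t(z)$ with
$|b_t|\leq2$ and $|Db_t|,|D^2b_t|\leq1$. Let $h_t(z)$ be the
$z$-component of $\hat g_{\theta_t(\omega)}(z,b_t(z))$. We call the $h_t$
\emph{planar maps}.

Each $h_t$ is a diffeomorphism of $\bR^2$ which is $\delta$-close in
$C^2$ to the $z$-part of the gate of $\omega_t$. Its Lipschitz constant
is at most $2B$. If the initial plane contains $p_{t_0}(\omega)$, then
the planar maps give the $z$-coordinate of the true orbit for as long as
that orbit follows the path.

\begin{lemma}
\label{lem:window}
Let $h_t$ and $h'_{t'}$ be planar maps for sequences $\omega,\omega'$ and
any initial planes. If $t,t'\geq t_0+L$ and
$\omega_{t+i}=\omega'_{t'+i}$ for $|i|\leq L$, then
$\|h_t-h'_{t'}\|_{C^0}\leq(2\kappa)^L$.
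\end{lemma}

\begin{proof}
For $0\leq i\leq L$, the base points at times $t-i$ and $t'-i$ differ by
at most $(8C_0+2)k^{-(L+1-i)}$. If $k$ is large, the corresponding maps
$\hat g$ differ by at most $\kappa^{L+1-i}$. The numbers
$d_i=\|b_{t-i}-b'_{t'-i}\|_{C^0}$ therefore satisfy $d_L\leq4$ and
$d_{i-1}\leq2\kappa d_i+2\kappa^{L+1-i}$. Hence
$d_0\leq6(2\kappa)^L$, and
$\|h_t-h'_{t'}\|_{C^0}\leq\delta d_0+\kappa^{L+1}\leq(2\kappa)^L$.
\end{proof}

\subsection{Faithful histories}

Long stretches of waits will allow us to compare different runs.

\begin{definition}
A \emph{history} is a finite path from $q_0$, made of machine edges and
waits, whose machine edges form a run of $\cW$, and in which every
machine edge is followed by at least $2|w|$ waits. Here $w$ is the word
produced by that edge.
\end{definition}

For a word $v$, let $\test(v)$ be the path which consists of the enter
edge followed by the reads of the letters of $v$, in order.

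\begin{definition}
A history $\alpha$ with final word $w$ is \emph{faithful} if the
following hold for every $p\in U_2$.
\begin{enumerate}
\item[(F1)] If $\omega$ begins with $\alpha$, the orbit follows $\alpha$.
\item[(F2)] If $w=vs$ and $\omega$ begins with $\alpha\test(v)$, the
orbit follows this path, and at its end $|z-P(s)|\leq3\tau$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:faithful}
Every history is faithful.
\end{proposition}

The proof needs some preparation. Let $q$ be a machine state and let $w$
be a word of length $n$. A \emph{step} from $(q,w)$ is a path $\beta$
from $q$ of one of two kinds: a single wait, or a machine edge applicable
to $w$ followed by exactly $2|w'|$ waits, where $w'$ is the new word.
Every nonempty history is a shorter history followed by a step.

Suppose that $n\geq12$, and write $w=vs$ with $|s|=6$. If $\beta$ starts
with a pop, let $v'$ be $v$ without its first letter. Otherwise let
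$v'=v$. Put $F=\Push_a$ if $\beta$ starts with push $a$, and $F=\id$
otherwise. For any word $\sigma$, the step changes $v\sigma$ to
$v'\sigma'$, where $P(\sigma')=F(P(\sigma))$. Consider the two paths
\[
I=\wait^n\test(v),\qquad I'=\wait^n\beta\test(v').
\]
Each has fewer than $4n$ edges.

A \emph{version} of $I$ is a composition of planar maps, one for each
edge of $I$, subject to the following condition. The factor which is
followed by $r$ further factors comes from a sequence which agrees with
the path $\wait^nI$ within distance $\lfloor r/5\rfloor$ of that edge.
Versions of $I'$ are defined in the same way. Note that
$\lfloor r/5\rfloor<n-1$. By Lemma~\ref{lem:window}, two versions of the
same path differ in $C^0$ by at most
\begin{equation}
\label{eq:versions}
\sum_{r\geq0}(2B)^r\min\big\{2\delta,(2\kappa)^{\lfloor r/5\rfloor}\big\}
\leq\tau .
\end{equation}
The inequality holds for small $\delta$ because $2\kappa(2B)^5<1$. We
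also record that an error $\eta\kappa^n$ in the argument changes the
value of a version by at most
\begin{equation}
\label{eq:junction}
(2B)^{4n}\eta\kappa^n\leq\eta .
\end{equation}

\begin{lemma}
\label{lem:affine}
If $T$ is a version of $I$ or $I'$, there is an invertible affine map
$\Lambda$ with $\|\Lambda\circ T^{-1}-\id\|_{C^1(4Q)}\leq C\delta$.
\end{lemma}

\begin{proof}
Let $S_i$ be the inverse of the composition of the last $i$ factors, so
that $i<4n$. At least $n-7\geq n/3$ final factors are reads, which are
close to homotheties of ratio $B$. All the other factors, with at most
one exception, are close to the identity. Therefore
\[
\diam S_i(4Q)\leq C(1+C\delta)^iB^{-i/12},\qquad
\|DS_i(0)\|\,\|DS_i(0)^{-1}\|\leq C(1+C\delta)^i .
\]
For $\xi\in4Q$ put $M_i=DS_i(0)^{-1}DS_i(\xi)$. The chain rule gives
\[
M_{i+1}=\big(\id+DS_i(0)^{-1}E_i\,DS_i(0)\big)M_i,\qquad
\|E_i\|\leq C\delta\diam S_i(4Q),
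\]
because the second derivative of the inverse of each factor is at most
$C\delta$. The norms of the correction terms sum to at most $C\delta$.
Hence $\|M_i-\id\|\leq C\delta$ for all $i$. We can take
$\Lambda(z)=DT^{-1}(0)^{-1}(z-T^{-1}(0))$.
\end{proof}

The next lemma is the heart of the proof. It says that three rehearsals
on shorter words determine the effect of a step.

\begin{lemma}
\label{lem:calib}
Suppose that all histories which use only words of length less than $n$
are faithful. Then any versions $T$ of $I$ and $T'$ of $I'$ satisfy
\[
\|T'\circ T^{-1}-F\|_{C^1(Q)}\leq C\tau .
\]
\end{lemma}

\begin{proof}
Fix two different letters $a_1,a_2$, and put $\sigma_0=\bot$,
$\sigma_1=a_1\bot$ and $\sigma_2=a_2\bot$. The three points $P(\sigma_i)$
are not collinear. By (Q3) there are histories $\alpha_i$ which end at
$q$ with the words $v\sigma_i$ and use only words of length at most
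$n-3$. We let them end with at least $2n$ waits. Then each
$\alpha_i\beta$ is also a history using only words of length at most
$n-3$. So $\alpha_i$ and $\alpha_i\beta$ are faithful.

Fix $p\in U_2$. For a sequence beginning with $\alpha_i\test(v)$, let
$z_i$ be the $z$-coordinate of the orbit $n$ iterates before the end of
$\alpha_i$. If we use a sequence beginning with
$\alpha_i\beta\test(v')$ instead, this coordinate changes by at most
$\eta\kappa^n$, by \eqref{eq:future}. From that time on, the two orbits
are described by a version of $I$ and a version of $I'$, respectively. So
(F2), \eqref{eq:versions} and \eqref{eq:junction} give
\begin{equation}
\label{eq:three}
|T(z_i)-P(\sigma_i)|\leq5\tau,\qquad
|T'(z_i)-F(P(\sigma_i))|\leq5\tau .
\end{equation}

Let $\chi=\Lambda\circ T^{-1}$ and $\chi'=\Lambda'\circ T'^{-1}$ be given
by Lemma~\ref{lem:affine}. Then
\[
T'\circ T^{-1}=\chi'^{-1}\circ(\Lambda'\Lambda^{-1})\circ\chi .
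\]
The affine map $\Lambda'\Lambda^{-1}$ takes $\chi(T(z_i))$ to
$\chi'(T'(z_i))$. By \eqref{eq:three}, it is within $C\tau$ of $F$ at the
three non-collinear points $\chi(T(z_i))$, and therefore its coefficients
are within $C\tau$ of those of $F$. As $F(Q)\subset2Q$, it maps $\chi(Q)$
into $3Q\subset\chi'(4Q)$. On $3Q$ the map $\chi'^{-1}$ is
$C\delta$-close to the identity in $C^1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:faithful}]
We use induction, first on the greatest length of a word in the history,
and then on the number of its edges. The empty history is faithful by
Lemma~\ref{lem:start}. Let $\alpha$ be a faithful history with final word
$w$ of length $n$, and let $\beta$ be a step, with final word $w'$.

By (F2) with $v=\emptyset$ and by \eqref{eq:future}, we have
$|z-P(w)|\leq4\tau$ at the end of $\alpha$, for every continuation. If
$\beta$ starts with a pop, then $z$ lies in the corresponding square
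$Q_a$. The clock stays in $J$ along all the edges under consideration, so
this pop is followed. Pushes, waits and enter edges are followed by
\eqref{eq:safe}. This proves (F1) for $\alpha\beta$.

Let $\omega$ begin with $\alpha\beta\test(w')$, and consider the orbit
under its planar maps. We claim that this orbit ends within $C\tau$ of
$o$. If $n<12$, then $\beta\test(w')$ has at most $38$ edges, and the
claim follows from $|z-P(w)|\leq4\tau$. If $n\geq12$, write $w=vs$ with
$|s|=6$, and let $z_0$ be the position $n$ iterates before the end of
$\alpha$. Let $T'$ be the version of $I'$ given by $\omega$, and let $T$
be a version of $I$. By (F2) for $\alpha$, together with
\eqref{eq:future}, \eqref{eq:versions} and \eqref{eq:junction}, we have
$|T(z_0)-P(s)|\leq5\tau$. Lemma~\ref{lem:calib} gives
$|T'(z_0)-F(P(s))|\leq C\tau$. At most seven reads remain, and their
gates take $F(P(s))$ to $o$. This proves the claim.

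The inverses of the planar maps of reads are contractions. So for each
factorization $w'=v_1s_1$, the planar orbit is within $C\tau<1/B$ of
$P(s_1)$ after $\test(v_1)$. It therefore lies in the guard of each read,
and the true orbit follows the whole test.

Now the test improves the estimate. By \eqref{eq:safe}, the final data is
within $\eta$ of $Z_\st$. The only guard near $o$ is that of the accept
edge, so in fact $|z-o|\leq\tau+\eta$. Going backwards again, we get
$|z-P(s_1)|\leq2\tau$ after $\test(v_1)$. By \eqref{eq:future}, a
different continuation after $\test(v_1)$ moves the orbit up to that time
by less than $\eta$. It still follows the path, and (F2) holds for
$\alpha\beta$.
\end{proof}

\subsection{Expansion of area}

\begin{proof}[End of the proof of Proposition~\ref{prop:dense}]
Take an infinite run, given by (Q3), with successive words $w_j$ of
lengths $n_j\to\infty$. Insert exactly $2n_j$ waits after the $j$-th
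edge. This gives a sequence $\omega$. Its initial parts $\alpha_j$, ending
with these waits, are histories.

The set $\{p_{t_0}(\omega):p\in U_2\}$ is open, so it contains a disc
$\Delta$ in a plane $\nu=\nu_0$. By (F1), the $z$-coordinates of all the
points of $\Delta$ evolve under a single sequence of planar
diffeomorphisms. For large $j$, let $\Delta_j\subset\bR^2$ be the image
of $\Delta$ at the time $n_j$ iterates before the end of $\alpha_j$. Let
$v_j$ be $w_j$ without its last six letters. Let $T_j$ be the version of
$\wait^{n_j}\test(v_j)$ given by a sequence which begins with
$\alpha_j\test(v_j)$. By (F2), \eqref{eq:future}, \eqref{eq:versions} and
\eqref{eq:junction},
\begin{equation}
\label{eq:bounded}
T_j(\Delta_j)\subset Q .
\end{equation}

Let $H_j$ be the composition of planar maps along $\omega$ which takes
$\Delta_j$ to $\Delta_{j+1}$. We apply Lemma~\ref{lem:calib} to the step
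from $\alpha_j$ to $\alpha_{j+1}$. The sequence $\omega$ continues with
$n_{j+1}\geq n_j-1$ waits after the factors of $H_j$, so these factors
meet the condition in the definition of a version.

If the step is a pop, then $T_{j+1}\circ H_j$ is a version of $I'$. So
$T_{j+1}\circ H_j\circ T_j^{-1}$ is $C\tau$-close to the identity in
$C^1(Q)$, and its Jacobian is at least $1/2$. If the step is a push, then
$T_{j+1}\circ H_j$ is a version of $I'$ followed by one more read. A push
has Jacobian $1/B$ and a read has Jacobian $B^2$, so the Jacobian of
$T_{j+1}\circ H_j\circ T_j^{-1}$ on $Q$ is at least $B/4\geq5$.

These maps are injective, and by (Q1) every pop is followed by two
pushes. Hence the area of $T_j(\Delta_j)$ tends to infinity, which
contradicts \eqref{eq:bounded}. Thus $U$ meets $W^s(O)$.
\end{proof}

\section{Final remarks: Robustness versus verifiability}
\label{sec:final}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:halt},
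\ref{prop:HPS} and~\ref{prop:dense}.

\begin{proof}[Proof of Theorem~\ref{thm:promise}]
If $M$ does not halt, put $\tilde f_M=f_M$. If it halts at time $n$, let
$\tilde f_M$ be a perturbation from Proposition~\ref{prop:halt} within
$2^{-n-1}$ of $f_M$ in the $C^n$ norm. To approximate $\tilde f_M$ to
within $2^{-j}$ in $C^j$, run $M$ for $j$ steps. If it has halted,
compute the perturbation. If not, any approximation of $f_M$ to within
$2^{-j-1}$ in $C^j$ will do. The last assertion follows from the
undecidability of the halting problem and Appendix~\ref{app:res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proof}]
Suppose that the algorithm in (a) stopped on every robustly mixing
diffeomorphism. Then it would stop on $f_M$ exactly when $M$ does not
halt. Running it in parallel with $M$ would decide the halting problem.

For (b), let $M$ search for a contradiction in ZFC.
Theorem~\ref{thm:main} is a theorem of ZFC, so ZFC proves that $f_M$ is
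transitive if and only if ZFC is consistent. Apply G\"odel's second
incompleteness theorem.
\end{proof}

Finite resolution mixing can be decided at each scale. Our results show
that the passage to all scales cannot be made effective, even under an
assumption of robustness. When $M$ does not halt, every perturbation of
$f_M$ is mixing, either because an error in the simulation opens a way
out of $Z$ or because the simulation goes on forever. A finite
computation cannot in general confirm that the second possibility is
available.

We mention three limits of the result. First, Lemma~\ref{lem:affine} uses
second derivatives, and we do not know whether $C^1$-robust transitivity
is undecidable in high dimension. Second, we do not know the least
dimension in which Theorem~\ref{thm:main} holds; in particular, we claim
nothing about the H\'enon family. Third, it remains possible that the
diffeomorphisms whose transitivity can be certified are dense among the
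robustly transitive ones.

\appendix

\section{Trapping regions and finite resolution}
\label{app:res}

We recall the definitions of \cite{LuzPil11}. A \emph{representation} of
$f$ on a finite essential open cover is a directed graph on the elements
of the cover which contains the edge $U\to V$ whenever
$f(U)\cap V\neq\emptyset$. It is \emph{minimal} if it has no other edges.
It is \emph{transitive} if it is strongly connected, and \emph{mixing} if
it is also aperiodic. On a compact manifold, $f$ is mixing at all
resolutions if all its representations are mixing. Every topologically
mixing map has this property \cite[Appendix B]{LuzPil11}.

\begin{proposition}
If $f$ has a trapping region $T$, then its minimal representation on any
sufficiently fine cover is not transitive.
\end{proposition}

\begin{proof}
Suppose that the elements of the cover have diameter less than the
distance from $f(T)$ to the complement of $\interior T$. Then every
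element which meets $f(T)$ is contained in $T$. So the elements contained
in $T$ form a nonempty proper set of vertices which no edge leaves.
\end{proof}

\end{document}
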